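\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\Hh}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mod}{\mathrm{Mod}_S}
\newcommand{\Thick}{\mathrm{Thick}_{\eps}}
\newcommand{\Thin}{\mathrm{Thin}_{\eps}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pf}{\noindent{\it Proof}.\ }
\newcommand{\epf}{\hfill$\Box$\vspace{2ex}}

\begin{document}

\title{Reduction theory and the asymptotic cone\\ of moduli space by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Leuzinger's theorems on the moduli space of Riemann surfaces: the thick--thin tiling, the description of the asymptotic cone by the complex of curves, and the obstruction to positive scalar curvature. The asymptotic cone is determined up to isometry, as in the work of Farb and Masur, and for every finite index subgroup of the mapping class group. Earlier proofs rest on Minsky's product regions theorem, or on McMullen's metric and expansions of the Weil--Petersson metric. Here these are replaced by stretching collars and applying Brouwer's fixed point theorem.
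\end{abstract}

\section{Introduction and main results}

The purpose of this note is to derive the large-scale geometry of moduli space from textbook facts about hyperbolic surfaces. We first fix the terminology, then state the three theorems of \cite{Le} in the form in which we prove them, and compare the proofs with the known ones.

Let $S$ be a closed oriented surface of genus $g$ with $p$ points removed, and suppose that $d=d(S):=3g-3+p>0$. Its Teichm\"uller space $\T=\T(S)$ carries the Teichm\"uller distance $d_\T=\frac12\log K$, where $K$ is the least dilatation of a quasiconformal map compatible with the markings. Throughout, $\Gamma$ is a subgroup of finite index in the mapping class group $\Mod$. We write $\pi:\T\to\M:=\Gamma\backslash\T$ for the projection to {\it moduli space} and $d_\M$ for the quotient distance.

A {\it curve} is an isotopy class of essential, non-peripheral simple closed curves. Sets of pairwise disjoint curves are the simplices of the {\it complex of curves} $\C(S)$. The maximal ones, the {\it pants decompositions}, have $d$ elements. Let $l_\alpha(x)$ be the hyperbolic length of the curve $\alpha$ on $x\in\T$. The {\it thick part} $\Thick\T$ is the set where $l_\alpha\ge\eps$ for all $\alpha$. For a simplex $\sigma$, the {\it thin part} $\Thin(\T,\sigma)$ is the set where the curves of length $<\eps$ are exactly those of $\sigma$. Their images in $\M$ are $\Thick\M$ and $\Thin(\M,\sigma)$. Finally, let $\Gamma_\sigma\subset\Gamma$ be the subgroup fixing each curve of $\sigma$, and put
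$$
\Hh_\eps(\sigma):=\{x\in\Thick\T\mid l_\alpha(x)=\eps\ \text{for all}\ \alpha\in\sigma\},\qquad
\B_\eps(\sigma):=\Gamma_\sigma\backslash\Hh_\eps(\sigma).
$$

\vspace{1ex}
\noindent{\bf Theorem A (Tiling).} {\it Suppose that $\Gamma$ is torsion free and consists of pure mapping classes. Let $\mathcal E$ be the finite set of $\Gamma$-orbits of nonempty simplices. For all $\eps$ below a bound depending only on $S$, the thick part $\Thick\M$ is a compact submanifold with corners, its boundary is the union of the compact faces $\B_\eps(\sigma)$, $\sigma\in\mathcal E$, and
$$
\M=\Thick\M\sqcup\bigsqcup_{\sigma\in\mathcal E}\Thin(\M,\sigma),
$$
where $\Thin(\M,\sigma)$ is diffeomorphic to $\B_\eps(\sigma)\times\R_{>0}^{|\sigma|}$.}

\vspace{2ex}

The faces are embedded in $\M$ when $\Gamma\backslash\C(S)$ is a simplicial complex, as it is taken to be in \cite{Le}. If two distinct disjoint curves are $\Gamma$-equivalent, a face may touch itself along its own boundary. Our statement covers this case as well.

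The corner structure goes back to Ivanov \cite{Iv1}. In \cite{Le} the product structure is defined by Fenchel--Nielsen coordinates, which must then be compared for different pants decompositions. In Section 2 we obtain it from the gradient flows of one invariant metric, so that no comparison is needed. This is Ehresmann's fibration argument. Ji and Wolpert \cite{JW} use a similar partition of unity to retract $\T$ onto its thick part.

The central result concerns the {\it asymptotic cone} of $\M$, the pointed Gromov--Hausdorff limit of $(\M,\frac1k d_\M)$ as $k\to\infty$. Let $\V$ be the cone over $\Gamma\backslash|\C(S)|$, with the path metric $d_\V$ given by the maximum norm on each orthant (see Section 3.1).

\vspace{2ex}
\noindent{\bf Theorem B (Asymptotic cone).} {\it There are a surjection $\bar u:\M\to\V$ and a constant $D$ such that, for all $x,y\in\M$,
$$
d_\V(\bar u(x),\bar u(y))\ \le\ d_\M(x,y)\ \le\ d_\V(\bar u(x),\bar u(y))+D .
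$$
The asymptotic cone of $\M$ exists and is isometric to $\V$. In particular, it is bi-Lipschitz equivalent to the Euclidean cone over $\Gamma\backslash|\C(S)|$, and its dimension is $3g-3+p=\frac12\dim\T$.}

\vspace{2ex}

Leuzinger obtained the bi-Lipschitz statement from McMullen's metric \cite{Mc} and Wolpert's expansion of the Weil--Petersson metric. Farb and Masur \cite{FM} proved the additive estimate, for $\Gamma=\Mod$, from Minsky's product regions theorem \cite{Mi}; the variant of Liu and Su \cite{LS} also depends on that theorem. The proof in Section 3 uses none of these results, nor Theorem A.

The map $\bar u$ records the logarithms of the lengths of the short curves, and the left inequality is easy. For the right one we stretch the collars of a fixed surface. This gives a $1$-Lipschitz family of model surfaces whose logarithmic lengths are known up to a bounded error. By Brouwer's theorem the family attains every sufficiently small length vector {\it exactly}. Two surfaces with equal length vectors differ only by twists, and twists cost a bounded amount in $\M$. Thus we never have to compare two different hyperbolic pairs of pants.

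This fixed point step appears to be new in the present context. The other ingredients have precedents. Stretching a collar is a form of grafting, and Lemma \ref{length} is a crude version of the length estimates of D\'\i az--Kim \cite{DK} and Hensel \cite{He}, with a shorter proof. Both \cite{Le} and \cite{FM} shorten paths so that they visit each cell only once, and the finiteness argument of Corollary \ref{close} has a counterpart in \cite{FM}.

\vspace{2ex}
\noindent{\bf Theorem C (Scalar curvature).} {\it Suppose that $\Gamma$ is torsion free. Let $G$ be a Riemannian metric on $\M$ such that $d_\M\le A\,d_G+B$ for some constants $A,B>0$. Then the scalar curvature of $G$ has no positive lower bound. In particular, this holds for all metrics in the quasi-isometry class of the Teichm\"uller metric.}

\vspace{2ex}

The last assertion was conjectured in \cite{Fa}. It is treated in \cite{Le}, for $d\ge2$ and finite volume, by coarse index theory. Liu and Wu \cite{LW} proved it, along with stronger results, using the finite asymptotic dimension of $\T$. In Section 4 we apply the theorem of Gromov and Lawson directly to a box in Fenchel--Nielsen coordinates.

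\vspace{1ex}
\noindent{\bf Notation.} We write $|v|$ for the maximum norm of a vector or finitely supported function $v$. For a finite set $\sigma$, $|\sigma|$ is its cardinality.

\section{Reduction theory}

\subsection{Length functions}

We use the following classical facts; see \cite{Bu} and \cite{FMa}.

\begin{itemize}
\item[(F1)] {\it Collar lemma.} There is a positive decreasing function $m$ such that the geodesic $\alpha$ on $x$ has a closed neighbourhood, its {\it collar}, conformal to the flat cylinder $\R/\mathbb Z\times[0,m(l_\alpha(x))]$. The geodesic is the middle circle, traversed at constant speed. Disjoint geodesics have disjoint collars. (Take the middle half of the standard collar.) If $\alpha$ and $\beta$ cross, then $\sinh(l_\alpha/2)\sinh(l_\beta/2)\ge1$.

\item[(F2)] If $x$ contains an annulus of modulus $\mu$ with core $\alpha$, then $l_\alpha(x)\le\pi/\mu$. Also $|\log l_\alpha(x)-\log l_\alpha(y)|\le2d_\T(x,y)$ \cite{Wo}. Both statements hold because the annular cover belonging to $\alpha$ has modulus $\pi/l_\alpha$.

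\item[(F3)] {\it Fenchel--Nielsen coordinates.} For a pants decomposition $\tau$, the lengths and twists $(l_\alpha,\theta_\alpha)_{\alpha\in\tau}$ define a diffeomorphism $\T\to\R_{>0}^\tau\times\R^\tau$. We count twists in full turns, so the Dehn twist about $\alpha$ adds $1$ to $\theta_\alpha$.

\item[(F4)] {\it Bers' theorem.} There is $L=L(S)$ such that every $x\in\T$ has a {\it Bers decomposition}, that is, a pants decomposition all of whose curves have length $\le L$ on $x$.

\item[(F5)] There are finitely many $\Gamma$-orbits of ordered pants decompositions. For every $\delta>0$ the set $\mathrm{Thick}_\delta\M$ is compact (Mumford's criterion).
\end{itemize}

Fix $N\ge1$ such that $\Gamma$ contains the $N$-th power of every Dehn twist. Fix $\eps>0$ with $3\eps\le L$ and $\sinh(3\eps/2)\sinh(L/2)<1$, and set
$$
\lambda_\alpha:=\tfrac12\log(\eps/l_\alpha),\qquad u_\alpha:=\max(\lambda_\alpha,0),\qquad u:=(u_\alpha)_\alpha .
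$$
By (F2), each $\lambda_\alpha$ and each $u_\alpha$ is $1$-Lipschitz on $\T$. The map $u$ is equivariant, and $\supp u(x)$ is the set of curves of length $<\eps$ on $x$.

\begin{lemma}\label{short}
\textup{(1)} Let $\tau$ be a Bers decomposition of $x$ and let $d_\T(x,y)\le\rho:=\frac12\log\frac32$. Then every curve of length $\le2\eps$ on $y$ belongs to $\tau$. In particular, $\supp u(x)\subset\tau$.

\textup{(2)} Every function $v\ge0$ on the set of curves that is supported in a pants decomposition $\tau$ is a value of $u$.
\end{lemma}

\pf (1) Such a curve has length $\le3\eps$ on $x$, by (F2). By (F1) it crosses no curve of $\tau$, so it belongs to the maximal simplex $\tau$.

(2) By (F3) there is $x$ with $\lambda_\alpha(x)=v_\alpha$ for $\alpha\in\tau$. Then $\tau$ is a Bers decomposition of $x$, and (1) gives $u(x)=v$. \epf

\subsection{Outer cones}

For the rest of Section 2, $\Gamma$ is as in Theorem A. It acts freely on $\T$. A pure mapping class fixes every curve that is fixed by one of its powers (see \cite{Iv2}), so $\Gamma_\sigma$ is the full stabilizer of $\sigma$ in $\Gamma$.

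By Lemma \ref{short}(1) and (F3), each of the sets $\Thick\T$, $\Hh_\eps(\sigma)$ and $\Thin(\T,\sigma)$ is given locally by conditions $l_\alpha\ge\eps$, $l_\alpha=\eps$ or $l_\alpha<\eps$ on some of the coordinates of a chart. These sets are therefore submanifolds with corners. Moreover the $\Hh_\eps(\sigma)$ form a locally finite family with union $\partial\Thick\T$.

\begin{lemma}\label{metric}
There is a $\Gamma$-invariant Riemannian metric on $\T$ for which, at every point $x$, the differentials of the functions $\lambda_\alpha$ with $l_\alpha(x)\le2\eps$ are orthonormal.
\end{lemma}

\pf Near a given point, take the Euclidean metric in the coordinates $(\lambda_\alpha,\theta_\alpha)$ of a Bers decomposition. It has the required property by Lemma \ref{short}(1). The property is $\Gamma$-invariant, and it is preserved under convex combinations of inner products on the cotangent spaces. So we can patch the dual metrics by a partition of unity on $\M$. \epf

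\begin{proposition}\label{cones}
For every nonempty simplex $\sigma$ there is a $\Gamma_\sigma$-equivariant diffeomorphism $\Phi:\Hh_\eps(\sigma)\times\R_{>0}^\sigma\to\Thin(\T,\sigma)$, where $\Gamma_\sigma$ acts trivially on the second factor.
\end{proposition}

\pf For $t\in\R_{>0}^\sigma$ let $Z_t:=\sum_{\alpha\in\sigma}t_\alpha\operatorname{grad}\lambda_\alpha$, with gradients taken in the metric of Lemma \ref{metric}. This vector field is $\Gamma_\sigma$-invariant. On the open set where all curves of $\sigma$ have length $<2\eps$, its norm is constant and
$$
Z_t\lambda_\alpha=t_\alpha\quad(\alpha\in\sigma),\qquad\quad
Z_t\lambda_\beta=0\quad\text{wherever } l_\beta\le2\eps\quad(\beta\notin\sigma).
$$
So along a trajectory in this set, $\lambda_\alpha$ grows at rate $t_\alpha$, and the condition $l_\beta\ge\eps$ is preserved in both time directions.

Follow the flow for unit time, either forwards from a point of $\Hh_\eps(\sigma)$ or backwards from a point $x$ with $u(x)=t$. In both cases $0\le\lambda_\alpha\le t_\alpha$ for $\alpha\in\sigma$, and all other curves have length $\ge\eps$. The trajectory thus has constant speed and lies over a compact subset of $\M$, by (F5), so it exists for the whole time. Hence the time-one map of $Z_t$ is a bijection from $\Hh_\eps(\sigma)$ onto $u^{-1}(t)$. Let $\Phi(b,t)$ be the image of $b$ under this map. The inverse of $\Phi$ reads off $t=(\lambda_\alpha(x))_{\alpha\in\sigma}$ and flows backwards. Both maps are smooth and equivariant. \epf

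The sets $\Phi(\{b\}\times\R_{>0}^\sigma)$ play the role of the outer cones of \cite{Le}.

\subsection{The proof of Theorem A}

Sorting the points of $\T$ by the simplex $\supp u(x)$ partitions $\T$ into $\Thick\T$ and the sets $\Thin(\T,\sigma)$. The group $\Gamma$ permutes the latter as it permutes the simplices. This gives the partition of $\M$, and by Proposition \ref{cones}
$$
\Thin(\M,\sigma)=\Gamma_\sigma\backslash\Thin(\T,\sigma)\cong\B_\eps(\sigma)\times\R_{>0}^{|\sigma|}.
$$
Since the action is free, $\Thick\M$ is a submanifold with corners, and the faces $\B_\eps(\sigma)$ cover its boundary.

By (F5), $\Thick\T=\Gamma K$ for a compact set $K$. By local finiteness, $K$ meets only finitely many distinct translates $h_i^{-1}\Hh_\eps(\sigma)=\Hh_\eps(h_i^{-1}\sigma)$, $h_i\in\Gamma$. Then $\Hh_\eps(\sigma)\subset\Gamma_\sigma\bigcup_ih_iK$, so $\B_\eps(\sigma)$ is compact.

Finally, suppose that $b$ and $hb$ lie in $\Hh_\eps(\sigma)$, with $h\in\Gamma$. Then the curves of $\sigma\cup h^{-1}\sigma$ have length $\eps$ on $b$ and form a simplex. This forces $h\in\Gamma_\sigma$ if $b$ is an interior point of $\Hh_\eps(\sigma)$, and for every $b$ if distinct disjoint curves are never $\Gamma$-equivalent. So the faces embed as stated in Section 1. \epf

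\section{The asymptotic cone}

Now $\Gamma$ is any subgroup of finite index, and the empty set counts as a simplex.

\subsection{The cone over the complex of curves}

Let $\widetilde\V$ be the set of functions $v\ge0$ on the set of curves whose support is a simplex. It is the union of the {\it orthants} $\R_{\ge0}^\tau$ over all pants decompositions $\tau$. Put $\V:=\Gamma\backslash\widetilde\V$. By Lemma \ref{short}, $u$ maps $\T$ onto $\widetilde\V$ and induces a surjection $\bar u:\M\to\V$.

A {\it chain} from $\Gamma v_1$ to $\Gamma w_k$ is a sequence of pairs $(v_1,w_1),\dots,(v_k,w_k)$, each lying in an orthant, with $\Gamma w_j=\Gamma v_{j+1}$ for $j<k$. Its length is $\sum_j|v_j-w_j|$, and $d_\V$ is the infimum of the lengths of chains. We have $d_\V(\Gamma v,\Gamma w)\ge\inf_{h\in\Gamma}|v-hw|$. The numbers $|v-hw|$ form a finite set, so $d_\V$ separates points.

If the maximum norm is replaced by the Euclidean norm, the same definition gives the Euclidean cone over $\Gamma\backslash|\C(S)|$, whose simplices are taken to be right-angled spherical ones. The two metrics differ by a factor of at most $\sqrt d$. As there are finitely many orbits of simplices, other spherical shapes give bi-Lipschitz equivalent cones.

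An ordered pants decomposition $(\alpha_1,\dots,\alpha_d)$ determines the {\it sector} $\{v_{\alpha_1}\ge\dots\ge v_{\alpha_d}\ge0\}$ of its orthant. Let $W_1,\dots,W_n$ represent the $\Gamma$-orbits of sectors.

\begin{lemma}\label{chain}
Every sector embeds isometrically in $\V$. Every chain can be replaced, without changing its ends or increasing its length, by a chain of at most $n$ pairs, each lying in some $W_i$.
\end{lemma}

\pf Let $r(v)=(r_1(v),\dots,r_d(v))$ list the $d$ largest values of $v$ in decreasing order, with multiplicity. The map $r$ is $\Gamma$-invariant, and $|r(v)-r(w)|\le|v-w|$. Hence $|r(v)-r(w)|\le d_\V(\Gamma v,\Gamma w)$. If $v$ and $w$ lie in one sector, the left side equals $|v-w|$. This proves the first claim.

Given a chain, cut each segment $[v_j,w_j]$ into pieces lying in sectors, and translate each piece into some $W_i$. If now two pairs, with indices $j<j'$, lie in the same $W_i$, replace them and all pairs between them by $(v_j,w_{j'})$. By the first claim the length does not increase. Repeat until no $W_i$ is used twice. \epf

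\subsection{Stretching collars}

To {\it stretch} a surface $x$ by $v\in\widetilde\V$ is to replace, on the collar of each $\alpha\in\supp v$, the flat metric $d\xi^2+d\eta^2$ by $d\xi^2+e^{4v_\alpha}d\eta^2$. The conformal structure elsewhere and the marking are kept. The modulus of that cylinder is multiplied by $e^{2v_\alpha}$, and $x$ moves by at most $|v|$ in $\T$.

Fix $x_0\in\T$, and let $X(v)$ be $x_0$ stretched by $v$. If $v$ and $w$ lie in one orthant, the identity map from $X(v)$ to $X(w)$ has dilatation $e^{2|v-w|}$. Therefore
\begin{equation}\label{lip}
d_\T(X(v),X(w))\le|v-w| .
\end{equation}

\begin{lemma}\label{length}
For every pants decomposition $\tau$ there is $a>0$ such that
$$
|\lambda_\alpha(X(v))-v_\alpha|\le a\qquad\text{for all } v\in\R_{\ge0}^\tau \text{ and } \alpha\in\tau .
$$
\end{lemma}

\pf The surface $X(v)$ contains a cylinder of modulus $e^{2v_\alpha}m(l_\alpha(x_0))$ with core $\alpha$. By (F2), $\lambda_\alpha(X(v))-v_\alpha$ is bounded below.

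Choose a curve $\beta$ that crosses $\alpha$ and no other curve of $\tau$. Let $v'$ be obtained from $v$ by setting the $\alpha$-coordinate to $0$. Stretching by $v'$ does not touch the collar of $\beta$ in $x_0$, so $l_\beta(X(v'))\le\pi/m(l_\beta(x_0))$ by (F2). Then (F1) gives a bound $\lambda_\alpha(X(v'))\le c$ that is independent of $v$. Since $\lambda_\alpha$ is $1$-Lipschitz, (\ref{lip}) yields $\lambda_\alpha(X(v))\le c+v_\alpha$. \epf

The next proposition takes the place of the product regions theorem.

\begin{proposition}\label{key}
For every pants decomposition $\tau$ there is $C_\tau$ such that
$$
d_\M\bigl(\pi(x),\pi(X(u(x)))\bigr)\le C_\tau
$$
whenever $\tau$ is a Bers decomposition of $x\in\T$.
\end{proposition}

\pf Write $\lambda=(\lambda_\alpha)_{\alpha\in\tau}$, and let $a$ be as in Lemma \ref{length}. We have $u(x)\in\R_{\ge0}^\tau$ and $|\lambda(x)-u(x)|\le b:=\frac12\log(L/\eps)$.

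{\it Step 1: shorten the curves.} The collars of $\tau$ on $x$ have modulus at least $m(L)$. Choose $c\ge0$ with $\pi e^{-2c}/m(L)\le\eps e^{-2a}$, and let $y$ be $x$ stretched by $(c,\dots,c)\in\R_{\ge0}^\tau$. Then $d_\T(x,y)\le c$. By (F2), all coordinates of $q:=\lambda(y)$ are at least $a$.

{\it Step 2: match the lengths.} The cube $\{v\in\R^\tau\mid|v-q|\le a\}$ lies in $\R_{\ge0}^\tau$. By Lemma \ref{length}, the map
$$
v\longmapsto q+v-\lambda(X(v))
$$
sends this cube into itself, and it is continuous by (\ref{lip}). Brouwer's theorem provides a fixed point $v$. It satisfies
$$
\lambda(X(v))=\lambda(y),\qquad |v-u(x)|\le a+c+b .
$$

{\it Step 3: match the twists.} The surfaces $y$ and $X(v)$ have the same length coordinates. After moving $y$ by Dehn twists in $\Gamma$, their twist coordinates differ by numbers $s_\alpha\in[0,N]$. The collar of $\alpha$ on $y$ has modulus $\mu_\alpha\ge m(L)$. Take the shear $(\xi,\eta)\mapsto(\xi+s_\alpha\eta/\mu_\alpha,\eta)$ on each collar and the identity on the remaining pairs of pants. This is a map from $y$ to $X(v)$, compatible with the markings, of dilatation at most $(1+N/m(L))^2$.

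Going from $x$ to $y$, then to $X(v)$, then to $X(u(x))$, we see that $C_\tau=c+\log(1+N/m(L))+(a+b+c)$ will do. \epf

\begin{corollary}\label{close}
For every simplex $\sigma$, the distance $d_\M(\pi(x),\pi(X(u(x))))$ is bounded on the set of all $x\in\T$ with $\supp u(x)=\sigma$.
\end{corollary}

\pf Every Bers decomposition of such an $x$ contains $\sigma$. Order each pants decomposition containing $\sigma$ so that it begins with $\sigma$ in a fixed order. Then (F5) shows that these decompositions fall into finitely many $\Gamma_\sigma$-orbits. Moving $x$ by $\Gamma_\sigma$ changes neither $\pi(x)$ nor $u(x)$. So we may assume that $x$ has a Bers decomposition in a fixed finite list, and Proposition \ref{key} applies. \epf

\subsection{The proof of Theorem B}

Let $x,y\in\M$. Join any two lifts by a Teichm\"uller geodesic and cut it into pieces of length at most $\rho$. If $z,z'$ are the ends of a piece, then $u(z)$ and $u(z')$ lie in one orthant by Lemma \ref{short}(1), and $|u(z)-u(z')|\le d_\T(z,z')$. These pairs form a chain. Taking the infimum over the lifts gives $d_\V(\bar u(x),\bar u(y))\le d_\M(x,y)$.

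Only finitely many simplices occur as supports of points of $W_1\cup\dots\cup W_n$. By Corollary \ref{close} there is therefore a constant $C$ with
$$
d_\M(z,\pi(X(v)))\le C\qquad\text{whenever } v\in W_1\cup\dots\cup W_n \text{ and } \bar u(z)=\Gamma v .
$$
Take a chain $(v_1,w_1),\dots,(v_k,w_k)$ from $\bar u(x)$ to $\bar u(y)$ of the kind provided by Lemma \ref{chain}, so that $k\le n$. Put $z_0=x$ and $z_k=y$. For $0<j<k$ choose $z_j\in\M$ with $\bar u(z_j)=\Gamma w_j=\Gamma v_{j+1}$. By (\ref{lip}),
$$
d_\M(z_{j-1},z_j)\le C+|v_j-w_j|+C .
$$
Summing over $j$ and taking the infimum over chains proves the right inequality, with $D=2nC$.

Multiplication by a positive scalar is a homothety of $\V$. So $\frac1k\bar u$ maps $(\M,\frac1kd_\M)$ onto $\V$, changes distances by at most $D/k$, and sends the base point to a point which tends to the apex as $k\to\infty$. By Lemma \ref{chain}, $\V$ is a finite union of isometrically embedded sectors, and is thus a proper metric space of dimension $d$. Hence $(\M,\frac1kd_\M)$ converges to $\V$ in the pointed Gromov--Hausdorff sense. The comparison with the Euclidean cone was made in Section 3.1. \epf

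\section{Positive scalar curvature}

We use the following theorem of Gromov and Lawson \cite[Theorem 6.12 and its proof]{GL}. {\it If a complete connected spin manifold of dimension $2d$ has scalar curvature at least $\kappa>0$, then there is $\delta>0$ such that it admits no smooth $\delta$-Lipschitz map to the unit sphere $S^{2d}$ that is constant outside a compact set and has nonzero degree.} We produce such maps from distance functions to the faces of a cube, a familiar device (see \cite{Gr}).

\subsection{The proof of Theorem C}

By (F2) and (F5), $d_\M$-bounded sets are relatively compact. The same then holds for $d_G$-bounded sets, so $G$ is complete. Lift $G$ to $\T\cong\R^{2d}$, which is spin. Take the Fenchel--Nielsen coordinates of an ordered pants decomposition $(\alpha_1,\dots,\alpha_d)$. For large $R$ let
$$
P:=\{x\in\T\mid (d-k)R\le\lambda_{\alpha_k}(x)\le(d-k+1)R\ \text{ for } k=1,\dots,d\}.
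$$
The $N$-th powers of the Dehn twists about the $\alpha_k$ act on $P$ cocompactly, preserving $G$ and the differentials of the twist coordinates. So these differentials have norm at most $K$ on $P$, for some $K=K(R)>0$. Let $Q\subset P$ be the $2d$-dimensional cube on which $|\theta_{\alpha_k}|\le KR$ for all $k$.

A path in $Q$ between opposite $\theta$-faces has length at least $2R$. On $P$ we have $\lambda_{\alpha_k}=r_k\circ u$, with $r_k$ as in the proof of Lemma \ref{chain}, and $r_k\circ u$ descends to a $1$-Lipschitz function on $(\M,d_\M)$. So a path between opposite $\lambda$-faces has length at least $(R-B)/A$. Thus opposite faces $F_j^-,F_j^+$ of $Q$ are at distance at least $w:=\min(2R,(R-B)/A)$ in the path metric of $Q$.

The functions $f_j:=\min(1,\operatorname{dist}_Q(\,\cdot\,,F_j^-)/w)$ define a map $Q\to[0,1]^{2d}$ that takes each face into the corresponding face. It therefore has degree $\pm1$. Compose it with a fixed Lipschitz map $[0,1]^{2d}\to S^{2d}$ of degree one that collapses the boundary to a point. Extend by that constant to all of $\T$, and smooth the result. We obtain a map $\T\to S^{2d}$ of degree $\pm1$, constant outside a compact set, with Lipschitz constant $O(1/w)$. Since $w\to\infty$ as $R\to\infty$, the scalar curvature of $G$ has no positive lower bound. \epf

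\end{document}
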